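# The Slavnov–Taylor Hopf ideal from a single insertion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Suijlekom proved that the Slavnov–Taylor identities generate a Hopf ideal in the Connes–Kreimer Hopf algebra of Feynman graphs. We give a short proof that does not compute the coproduct of any Green's function. Counting the insertions of one connected graph shows that all the charges $X_v$ satisfy the same linear differential equations. Hence so do their differences, and an elementary lemma shows that this suffices.

## 1. The theorem

### Graphs

Half-edges carry colours from a finite set with an involution $c\mapsto\bar c$; unoriented lines have $c=\bar c$. A theory is a set of types $R=R_E\sqcup R_V$.

- There is one *edge type* $e=(c,\bar c)\in R_E$ for each orbit of the involution.
- A *vertex type* $v\in R_V$ is a nonempty list of colours. Its length is not 2, as the exponent in (2) below requires. No two types are rearrangements of each other.

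Write $N(r)$ for the length of the list $r\in R$, and $N_e(r)$ for the number of its entries that belong to $e$. A *labelling* of a set of half-edges of type $r$ is a colour-preserving bijection with the positions of the list $r$. The number $k_r$ of labellings depends only on $r$.

A *graph* is a finite set of half-edges partitioned into vertices with types in $R_V$, together with disjoint pairs of half-edges, the edges, with types in $R_E$. Unpaired half-edges are *legs*. If the legs form a type in $R$, that type is the *residue*. A graph is *1PI* if it is connected, has an edge, and each edge lies on a cycle. A *subgraph* is a set of edges together with the whole vertices they meet.

Let $\mathcal P_r$ be the set of isomorphism classes of 1PI graphs of residue $r$ with labelled legs. Isomorphisms act on half-edges and preserve the labels, so $|\mathrm{Aut}\,\Gamma|$ is the usual symmetry factor. Let $m_s(\Gamma)$ be the number of vertices or edges of type $s$.

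If $\Gamma\in\mathcal P_r$ has $V$ vertices, $E$ edges and $L(\Gamma)=E-V+1$ loops, then

$$\sum_{v\in R_V}m_v(\Gamma)\,(N(v)-2)=2E+N(r)-2V=2L(\Gamma)+N(r)-2.\tag{1}$$

The vertices of a 1PI graph have valence at least 3, so $\mathcal P_r$ is finite at each loop order.

### The Hopf algebra

The Connes–Kreimer algebra $H$ [4] is the polynomial $\mathbb Q$-algebra on $\bigsqcup_r\mathcal P_r$. It is a connected Hopf algebra, graded by loop number, with

$$\Delta\Gamma=\Gamma\otimes1+1\otimes\Gamma+\sum_{\gamma}\gamma\otimes\Gamma/\gamma .$$

The sum is over nonempty proper subgraphs whose components are 1PI with residue in $R$. In $\Gamma/\gamma$, each component is contracted to a vertex or an edge according to its residue. In the left factor, each component stands for the average over the labellings of its legs, as in [12, §2.2].

Let the variable $t$ record loop number, and extend linear maps to power series coefficientwise. Put

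$$B^r=\sum_{\Gamma\in\mathcal P_r}\frac{t^{L(\Gamma)}\,\Gamma}{|\mathrm{Aut}\,\Gamma|}\in H[[t]].$$

The *Green's functions* and the *charges* are

$$G^v=1+B^v,\qquad G^e=1-B^e,\qquad X_v=\left(\frac{G^v}{\prod_e(G^e)^{N_e(v)/2}}\right)^{1/(N(v)-2)}.\tag{2}$$

Write $G^r=\sum_{L\ge0}t^LG^r_L$. Let $I\subset H$ be the ideal generated by the coefficients of all the differences $X_v-X_{v'}$. These generators are homogeneous of positive degree.

**Theorem** (van Suijlekom [13]). *The ideal $I$ is a Hopf ideal:*

$$\Delta(I)\subset I\otimes H+H\otimes I,\qquad \epsilon(I)=0,\qquad S(I)\subset I .$$

## 2. Previous proofs and what is new

Kreimer [8] related the Slavnov–Taylor identities to Hopf subalgebras of $H$. Van Suijlekom proved the Hopf ideal property for QED and QCD in [12], and in the form above in [13]. Extensions appear in [14] and in Prinz [11].

The proofs known to me first determine the full coproduct $\Delta G^r$. The proof in [13] has three stages.

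1. Count the insertions of an arbitrary disjoint union of 1PI graphs, allowing repeated components and several insertions on one edge.
2. Resum these counts into products of powers of Green's functions.
3. Use the resulting formula to compute the coproduct of suitable generators of $I$.

The shortest treatment of stage 1 that I know is Borinsky's double count [1, §3.2], which replaces the induction in [12]; see also [2, Ch. 5]. Analogous coproduct formulas have been obtained from equivalences of groupoids, for trees [6] and for operads [7], and from Dyson–Schwinger equations [3, 10].

**What is new is a proof that does not need the coproduct formula.** Of stage 1, only the case of one connected graph remains (Lemma 2). Stage 2 disappears. Stage 3 becomes the subtraction of two solutions of a linear equation. The only addition is Lemma 1, which rests on the fact that a nonzero polynomial has a nonzero derivative of some order at the origin. The closed formula for $\Delta G^r$ modulo $I$ follows afterwards as a corollary (§6).

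Two ingredients have precedents. Computing with single insertions, in the Lie algebra of infinitesimal characters, goes back to Connes and Kreimer's treatment of $\varphi^3_6$ [5, §4]. That theory has a single charge, so there $I=0$. Lemma 1 is an elementary form of the correspondence between Lie subalgebras and subgroups in characteristic zero (compare [9]), and I claim no novelty for that principle.

We take from the literature only the fact that $H$ is a connected graded Hopf algebra, which the theorem presupposes.

## 3. Hopf ideals can be tested to first order

In this section, $H$ is any connected graded commutative Hopf algebra over $\mathbb Q$, and $I$ is any homogeneous ideal contained in $H_+=\ker\epsilon$.

An *infinitesimal character* is a linear form $\delta$ on $H$ that vanishes on $1$ and on $H_+^2$. Equivalently, $\delta(ab)=\delta(a)\epsilon(b)+\epsilon(a)\delta(b)$. Then

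$$D_\delta=(\delta\otimes\mathrm{id})\Delta$$

is a derivation of $H$. For every linear form $u$ we have $u\circ D_\delta=\delta*u$, where $*$ is convolution.

Call $\delta$ *tangent* if $\delta(I)=0$. Let $U$ be the unital convolution algebra generated by the tangent $\delta$. It is spanned by the forms

$$\delta_1*\cdots*\delta_k=\epsilon\, D_{\delta_k}\cdots D_{\delta_1}\qquad(k\ge0,\ \ \delta_j\text{ tangent}).\tag{3}$$

**Lemma 1.** *Suppose that $D_\delta I\subset I$ for every tangent $\delta$. Then $I$ is the common kernel of the forms in $U$, and $I$ is a Hopf ideal.*

*Proof.* By (3), $U$ kills $I$.

Conversely, let $h\notin I$. Choose homogeneous elements $y_i\in H_+$ whose classes form a basis of $H_+/(I+H_+^2)$. The coordinate forms of this basis are tangent infinitesimal characters $\delta_i$. By induction on degree, the $y_i$ generate the algebra $H/I$. So $h$ is congruent modulo $I$ to a nonzero polynomial $p$ in the $y_i$.

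Take a monomial $y_{i_1}\cdots y_{i_k}$ of $p$ with the fewest factors, and put $u=\epsilon D_{\delta_{i_1}}\cdots D_{\delta_{i_k}}\in U$. Apply $u$ to any monomial of $p$ by the Leibniz rule. Since $\epsilon$ kills an undifferentiated $y_j$, a term survives only if there are exactly $k$ factors and each is differentiated once. Also $\epsilon D_{\delta_i}y_j=\delta_i(y_j)$ is $1$ for $i=j$ and $0$ otherwise. So $u$ is a positive integer on the chosen monomial and zero on the others. Thus $u(h)\ne0$, which proves the first claim.

The forms $u\otimes u'$ with $u,u'\in U$ therefore separate the points of $H/I\otimes H/I$. For $h\in I$ we have

$$(u\otimes u')\Delta h=(u*u')(h)=0,$$

so $\Delta h\in I\otimes H+H\otimes I$. Finally, $u\mapsto u\circ S$ reverses convolution products and sends each $\delta$ to $-\delta$. It therefore preserves $U$, and so $S(I)\subset I$. ∎

## 4. One insertion

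We return to Feynman graphs.

**Lemma 2.** *For every infinitesimal character $\delta$ and every $r\in R$,*

$$D_\delta B^r=\delta(B^r)+\sum_{Q\in\mathcal P_r}\Big(\sum_{s\in R}m_s(Q)\,\delta(B^s)\Big)\frac{t^{L(Q)}\,Q}{|\mathrm{Aut}\,Q|}.$$

*Proof.* Since $\delta$ kills products of graphs,

$$D_\delta\Gamma=\delta(\Gamma)+\sum_\gamma\delta(\gamma)\,\Gamma/\gamma,$$

where only *connected* subgraphs $\gamma$ occur. The terms $\delta(\Gamma)$ give $\delta(B^r)$. Fix $s\in R$ and consider two kinds of pairs:

- $(\Gamma,\gamma)$, where $\Gamma\in\mathcal P_r$ and $\gamma$ is a proper 1PI subgraph of residue $s$ with labelled legs;
- $(Q,x)$, where $Q\in\mathcal P_r$ and $x$ is a vertex or edge of type $s$ with labelled half-edges.

Contraction turns $(\Gamma,\gamma)$ into a graph $\gamma\in\mathcal P_s$ and a pair $(Q,x)$ with $Q=\Gamma/\gamma$. If $s$ is a vertex type, the legs of $\gamma$ form the vertex $x$. If $s$ is an edge type, legs 1 and 2 of $\gamma$ are paired with half-edges outside $\gamma$, since otherwise $\Gamma$ would equal $\gamma$, have a bridge, or have no legs. These two half-edges, labelled 2 and 1 respectively, form the edge $x$.

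The inverse operation inserts $\gamma$ at $x$ according to the labels. Both operations preserve connectedness and the property that each edge lies on a cycle. So we have a bijection of isomorphism classes

$$[\Gamma,\gamma]\longleftrightarrow(\gamma,[Q,x]),\qquad L(\Gamma)=L(\gamma)+L(Q).$$

An automorphism of $(\Gamma,\gamma)$ fixes each leg of $\gamma$, so it is chosen independently inside and outside $\gamma$:

$$\mathrm{Aut}(\Gamma,\gamma)=\mathrm{Aut}\,\gamma\times\mathrm{Aut}(Q,x).$$

Recall the orbit–stabilizer formula. For a finite group $A$ acting on a finite set, and an invariant function $f$, it reads $\sum_m f(m)/|A|=\sum_{[m]}f(m)/|A_m|$. Apply it first to $\mathrm{Aut}\,\Gamma$ acting on the choices of $\gamma$, and then to $\mathrm{Aut}\,Q$ acting on the $k_s\,m_s(Q)$ choices of $x$. The subgraphs of residue $s$ then contribute to $D_\delta B^r$ the amount

$$\frac1{k_s}\sum_{[\Gamma,\gamma]}\frac{t^{L(\Gamma)}\,\delta(\gamma)\,\Gamma/\gamma}{|\mathrm{Aut}(\Gamma,\gamma)|}
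=\frac{\delta(B^s)}{k_s}\sum_{[Q,x]}\frac{t^{L(Q)}\,Q}{|\mathrm{Aut}(Q,x)|}
=\delta(B^s)\sum_{Q\in\mathcal P_r}m_s(Q)\frac{t^{L(Q)}\,Q}{|\mathrm{Aut}\,Q|}.$$

The initial factor $1/k_s$ is the average over labellings in the definition of $\Delta$. Now sum over $s$. ∎

## 5. Proof of the theorem

Let $\delta$ be tangent to $I$. Then

$$b=\delta(X_v)\in\mathbb Q[[t]]$$

does not depend on $v$.

Give each half-edge whose colour belongs to $e$ the weight $\frac12\delta(G^e)$. Let $c_r=\frac12\sum_eN_e(r)\,\delta(G^e)$ be the total weight of the type $r$. For $F\in1+tH_+[[t]]$ we have $\delta(F)=\delta(\log F)$, because $\delta$ kills $H_+^2$. Taking logarithms in (2) therefore gives

$$\delta(G^r)=(N(r)-2)\,b+c_r$$

for vertex types $r$. For edge types the same equation holds by the definition of $c_r$.

For $Q\in\mathcal P_r$, the bracket in Lemma 2 is thus

$$\begin{aligned}
\sum_v m_v(Q)\big((N(v)-2)b+c_v\big)-\sum_e m_e(Q)\,c_e
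&=\big(2L(Q)+N(r)-2\big)b+c_r\\
&=\delta(G^r)+2b\,L(Q).
\end{aligned}$$

The first equality uses (1) and the fact that the weights of all half-edges other than the legs cancel.

Since $G^r=1\pm B^r$, Lemma 2 now reads

$$D_\delta G^r=\delta(G^r)+\big(\delta(G^r)+2b\,t\partial_t\big)(G^r-1).$$

In other words, each $F=G^r$ satisfies the renormalization group equation

$$D_\delta F=\big(\delta(F)+2b\,t\partial_t\big)F.\tag{4}$$

After division by $F$, this says $(D_\delta-2b\,t\partial_t)\log F=\delta(\log F)$, which is linear in $\log F$. So (4) holds for every product of rational powers of Green's functions. In particular,

$$D_\delta X_v=b\,(1+2t\partial_t)\,X_v .$$

The operator on the right does not depend on $v$. Hence

$$D_\delta(X_v-X_{v'})=b\,(1+2t\partial_t)(X_v-X_{v'}).$$

Comparing coefficients of $t$, we see that $D_\delta$ sends each generator of $I$ to a rational linear combination of generators. As $D_\delta$ is a derivation, $D_\delta I\subset I$. By Lemma 1, $I$ is a Hopf ideal. ∎

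## 6. The coproduct closes on Green's functions

The other conclusion of [13] requires no further counting.

**Corollary.** *For all $r\in R$ and $v\in R_V$, coefficientwise modulo $I\otimes H$,*

$$\Delta G^r\equiv\sum_{L\ge0}t^L\,X_v^{\,2L+N(r)-2}\prod_e(G^e)^{N_e(r)/2}\otimes G^r_L .$$

*Hence the $G^r_L$ generate a Hopf subalgebra of $H/I$.*

*Proof.* By (2), $G^r\equiv X_v^{N(r)-2}\prod_e(G^e)^{N_e(r)/2}$ modulo $I$. So we must show that

$$W=\Delta G^r-\sum_{L\ge0}G^r\,(tX_v^2)^L\otimes G^r_L$$

has coefficients in $I\otimes H$.

For a tangent $\delta$, put $\Lambda_\delta=\delta(G^r)+2b\,t\partial_t$. We claim that

$$(D_\delta\otimes\mathrm{id})W=\Lambda_\delta W.$$

The term $\Delta G^r$ satisfies this equation by (4), because coassociativity gives $(D_\delta\otimes\mathrm{id})\Delta=\Delta D_\delta$. The derivation $D_\delta-2b\,t\partial_t$ multiplies $t$ by $-2b$ and $X_v$ by $b$, so it kills $tX_v^2$. Hence the other terms of $W$ satisfy the equation too, again by (4).

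Now $(\epsilon\otimes\mathrm{id})W=G^r-\sum_Lt^LG^r_L=0$. If $(u\otimes\mathrm{id})W=0$ for some linear form $u$, then

$$(uD_\delta\otimes\mathrm{id})W=\Lambda_\delta\,(u\otimes\mathrm{id})W=0 .$$

By (3), $(u\otimes\mathrm{id})W=0$ for all $u\in U$. Expand the second tensor factor in a basis. Lemma 1 then shows that the first factors lie in $I$.

Thus the $G^r_L$ generate a connected graded subbialgebra of $H/I$. The recursion for the antipode shows that it is stable under $S$. ∎

**Remark (Ward identities).** Enlarge $I$ by the coefficients of $F-1$, where $F$ runs through any family of products of rational powers of Green's functions. The result is again a Hopf ideal. Indeed, a $\delta$ tangent to the larger ideal is tangent to $I$ and has $\delta(F)=0$. So (4) gives $D_\delta(F-1)=2b\,t\partial_t(F-1)$, and Lemma 1 applies. In QED, taking $F=G^v/G^e$ with $e$ the electron line recovers the Ward ideal of [12].
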